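\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Question}[Theorem]{Question}

\def\srl{\mathcal R}
\def\FF{\mathbb F}
\def\PP{\mathbb P}
\def\Kc{\mathcal K}
\def\Dc{\mathcal D}
\def\GL{\mathrm{GL}}
\def\SL{\mathrm{SL}}
\def\Out{\mathrm{Out}}
\def\supp{\mathrm{supp}}
\def\diag{\mathrm{diag}}
\def\la{\langle}
\def\ra{\rangle}
\def\hl{\widehat}
\def\tN{\widetilde N}
\newcommand{\case}[1]{\smallskip\noindent{\sf Case:} #1}

\begin{document}

\title{Reconstructing a finite group from its lattice of subracks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\srl(G)$ be the lattice of subracks of a finite group $G$ under conjugation. Heckenberger, Shareshian and Welker proved that $\srl(G)$ detects whether $G$ is abelian, nilpotent, supersolvable, solvable or simple. We prove that $\srl(G)$ determines, up to isomorphism,
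\begin{itemize}
\item the composition factors of $G$, and hence $G$ itself if $G$ is simple,
\item the quotient of $G$ by the fifth term of its generalized Fitting series,
\item the quotient of $G$ by the third term of its Fitting series, if $G$ is solvable.
\end{itemize}
An example shows that ``third'' cannot be replaced by ``first''. We also show that $\srl(G)$ detects $p$-nilpotence, which answers a question of Kayacan.
\end{abstract}

\maketitle

\section{Introduction}

A {\it rack} is a set with a binary operation $\triangleright$ such that every map $b\mapsto a\triangleright b$ is a bijection that preserves $\triangleright$. Conjugation turns any group into a rack. All groups in this paper are finite. A subset $Q$ of a group $G$ is therefore a subrack exactly when it is normalized by $\la Q\ra$. The subracks form a lattice $\srl(G)$ under inclusion.

This lattice was introduced by Heckenberger, Shareshian and Welker \cite{HSW}. Their main theorem says that if $\srl(G)\cong\srl(H)$ and $G$ is abelian, nilpotent, supersolvable, solvable or simple, then so is $H$. Kayacan added the nilpotence class \cite{K1} and the derived length \cite{K2} to the list of invariants, and showed that $H/Z(H)$ is metacyclic when $G$ is metacyclic \cite{K2}. He asked whether $p$-nilpotence is an invariant, and proved this under an extra hypothesis on the lattice \cite[Question 4, Theorem 4.5]{K1}. In the negative direction, he found two non-isomorphic centerless groups of order $273$ with isomorphic subrack lattices \cite{K2}. Subrack lattices of more general racks are studied in \cite{SK,SF}.

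The positive results above recover properties and numerical invariants of $G$. Our aim is to recover the multiplication of $G$, apart from a bounded number of layers at the bottom of the group.

We write $F(G)$, $F^*(G)$ and $O_{p',p}(G)$ for the largest normal subgroups of $G$ that are nilpotent, quasinilpotent and $p$-nilpotent, respectively. Put $F_0(G)=1$ and $F_{i+1}(G)/F_i(G)=F(G/F_i(G))$. Define $F_i^*(G)$ and $P_i(G)$ in the same way from $F^*$ and $O_{p',p}$. Our first result shows that more can be lost than the Fitting subgroup.

\begin{Proposition}\label{example}
There are solvable groups $G,H$ with $\srl(G)\cong\srl(H)$ and $G/F(G)\not\cong H/F(H)$.
\end{Proposition}

The atoms of $\srl(G)$ are the singletons. So an isomorphism $\srl(G)\to\srl(H)$ comes from a bijection $\psi:G\to H$ under which subracks correspond to subracks. We call such a map a {\it subrack bijection}. It need not send subgroups to subgroups or cosets to cosets. Nevertheless it matches the layers of the two groups.

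\begin{Theorem}\label{layers}
Let $\psi:G\to H$ be a subrack bijection.
\begin{enumerate}
\item $G$ and $H$ have the same composition factors, counted with multiplicity. In particular, if $G$ is simple then $H\cong G$.
\item If $G$ is solvable, then $G$ and $H$ have the same chief factors, as abstract groups and counted with multiplicity.
\item For all $i\ge1$ and all primes $p$, the map $\psi$ sends $F_i(G)$, $F_i^*(G)$ and $P_i(G)$ onto $F_i(H)$, $F_i^*(H)$ and $P_i(H)$.
\end{enumerate}
\end{Theorem}

This contains the nilpotent, supersolvable, solvable and simple cases of the theorem of \cite{HSW}. By (3), the lattice also determines $p$-nilpotence, the $p$-length, the Fitting height and the generalized Fitting height. Our main result recovers the way in which the upper layers are put together.

\begin{Theorem}\label{main}
Let $G,H$ be finite groups with $\srl(G)\cong\srl(H)$.
\begin{enumerate}
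\item We have $G/F^*_5(G)\cong H/F^*_5(H)$.
\item If $G$ is solvable, then $G/F_3(G)\cong H/F_3(H)$.
\end{enumerate}
\end{Theorem}

By Proposition \ref{example}, the best possible index in (2) is $2$ or $3$.

To prove Theorem \ref{main} we let $G$ and $H$ act on a common set of subgroups and show that they induce the same permutation group. Two earlier ideas lie behind this. Kayacan \cite[\S4]{K1} read off unions of cycles of inner automorphisms from the lattice. The identification of a permutation group through its orbits on pairs is the method of Wielandt \cite{Wi}.

Section \ref{sec2} describes a family of subgroups that subrack bijections respect, and proves Proposition \ref{example}. Theorem \ref{layers} is proved in Section \ref{sec3} and Theorem \ref{main} in Section \ref{sec4}. Section \ref{sec5} lists open questions.

\section{Subracks and visible subgroups}\label{sec2}

From now on $\psi:G\to H$ is a subrack bijection, and $x^g=g^{-1}xg$. If $L$ and $\psi(L)$ are both subgroups, then $\psi$ restricts to a subrack bijection between them. Standard facts on coprime action and on $F^*$ can be found in \cite{Go} and \cite[X.13]{HB}.

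\begin{Lemma}\label{orbits}
\begin{enumerate}
\item If $y\in A\subseteq G$, then $\psi(y^{\la A\ra})=\psi(y)^{\la\psi(A)\ra}$.
\item If $Q$ is a subrack of $G$, then $\psi(N_G(Q))=N_H(\psi(Q))$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $S$ be a subrack and $T\subseteq S$. If $T$ is $\la S\ra$-invariant, then $T$ and $S\setminus T$ are subracks. Conversely, if both are subracks, then each element of $S$ normalizes $S$ and one of the two parts, and hence normalizes $T$. So $\psi$ sends the $\la S\ra$-orbits on $S$ to the $\la\psi(S)\ra$-orbits on $\psi(S)$.

For (1), take for $S$ the subrack generated by $A$. For (2), take the subrack $S$ generated by $Q$ and $g$, and note that $g$ normalizes $Q$ if and only if $Q$ is $\la S\ra$-invariant.
\end{proof}

Call a subgroup {\it visible} if it is an intersection of normalizers of subracks. The {\it hull} $\hl A$ of a subset $A$ is the smallest visible subgroup containing $A$. For example, the hull of $1$ is $Z(G)$. The hull of a normal subgroup is normal. By Lemma \ref{orbits}(2), $\psi$ matches the visible subgroups of $G$ with those of $H$, preserving order, inclusion and normality. It also matches the self-normalizing subgroups. These take over the role played by non-normal maximal subgroups in \cite{HSW}.

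\begin{Lemma}\label{hull}
Let $L$ be a subgroup of $G$.
\begin{enumerate}
\item $\hl L$ normalizes $L$, and $x^{\hl L}=x^L$ for all $x\in N_G(L)$.
\item $[N_G(L),\hl L]\le L$, and the lower central series satisfy $\gamma_i(\hl L)=\gamma_i(L)$ for $i\ge2$.
\item If $L\unlhd G$ and $Z(G/L)=1$, then $L$ is visible.
\end{enumerate}
\end{Lemma}

\begin{proof}
The set $x^L$ is a conjugacy class of $L\la x\ra$. So $L$ and $x^L$ are subracks normalized by $L$, and hence by $\hl L$. This proves (1). It follows that $[B,\hl L]=[B,L]$ for every $B\le N_G(L)$. Taking $B=N_G(L)$, $B=\hl L$ and $B=\gamma_i(L)$ gives (2), and (3) follows from (2).
\end{proof}

\begin{proof}[Proof of Proposition \ref{example}]
Let $V=\FF_{127}^3$. Choose $\zeta,\omega\in\FF_{127}^*$ of orders $9$ and $7$. Put $\rho=\zeta^3$ and let $Z$ be the group of scalar matrices generated by $\rho$. Let
$$c=\diag(\omega,\omega^2,\omega^4),\qquad x=\diag(1,\rho,\rho^2),$$
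and let $y$ be the permutation matrix of order $3$ with $c^y=c^2$ and $x^y=\rho x$. The group $K_1=\la c,x,y\ra$ has exponent $21$, and $K_0=\la c,y,Z\ra$ is normal of index $3$ in it. Define $\varphi(k)\in\{0,1,2\}$ by $k\in x^{\varphi(k)}K_0$, and put
$$\theta_\pm(k)=\zeta^{\pm\varphi(k)}k,\qquad K_\pm=\theta_\pm(K_1)=\la c,\zeta^{\pm1}x,y\ra,\qquad G_\pm=V\rtimes K_\pm .$$
Then $F(G_\pm)=V$, and $F(K_\pm)$ is cyclic of order $63$ and index $3$. An element that squares the elements of order $7$ raises those of order $9$ in $F(K_\pm)$ to the fourth power in $K_+$ and to the seventh power in $K_-$. So $K_+\not\cong K_-$.

The $21$st power of an element of $K_\pm\setminus K_0$ generates $Z$. Hence such an element fixes no non-zero vector, and every subgroup of $K_\pm$ lies in $K_0$ or contains $Z$. It follows that $\theta=\theta_-\theta_+^{-1}$ matches the subgroups of $K_+$ with those of $K_-$. It preserves conjugation and multiplies each matrix by a scalar. Let $\mathcal P_\pm$ be the $K_\pm$-set of pairs $(k,v)$ with $k\in K_\pm$ and $v\in C_V(k)$.

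\smallskip\noindent{\sf Claim:} There is a bijection $\beta:\mathcal P_+\to\mathcal P_-$ of the form $(k,v)\mapsto(\theta(k),v')$, with $\la v'\ra=\la v\ra$, that sends $L$-orbits to $\theta(L)$-orbits for all $L\le K_+$.

\noindent$\triangleleft$ Only the set $\mathcal P$ of pairs with $v\ne0$ needs attention, and there $k\in K_0$. The group $K_1$ acts on $\mathcal P/Z$ in two ways, through $\theta_+$ and $\theta_-$. Both actions cover the same action on the pairs $(k,\ell)$, where $\ell$ is a line. The stabilizer of $(k,\ell)$ acts on $(\ell\setminus0)/Z$ through the characters $\chi\zeta^{\pm\varphi}$ with values in $\FF_{127}^*/Z$, where $\chi^7=1$. These characters have the same kernel. So the two actions on $\mathcal P/Z$ are isomorphic by a map that preserves $(k,\ell)$. The stabilizer of $(k,v)$ in $K_0$ depends only on $(k,\la v\ra)$, so this map lifts to a $K_0$-equivariant bijection of $\mathcal P$. The lift has the required property both for $L\le K_0$ and for $L\ge Z$. $\triangleright$

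\smallskip
View $G_\pm$ as a group of affine maps. An element with linear part $k$ is uniquely the product of a translation by some $v\in C_V(k)$ and a map whose fixed points form a coset $B$ of $C_V(k)$. Denote it by $(k,v,B)$, and define $\Psi(k,v,B)=(\beta(k,v),B)$.

By the Schur--Zassenhaus theorem, a subgroup of $G_\pm$ has the form
$$\Gamma=\{(k,v,B): k\in L,\ v\in U,\ B\cap(b+U)\ne\emptyset\}$$
for some $L\le K_\pm$, some $L$-invariant subspace $U$ and some $b\in V$. Two of its elements are conjugate in $\Gamma$ if and only if their pairs $(k,v)$ lie in one $L$-orbit. So $\Psi$ matches the subgroups of $G_+$ and $G_-$, and also their conjugacy classes. A subrack is the same thing as a union of conjugacy classes of some subgroup. Hence $\Psi$ is a subrack bijection.
\end{proof}

\section{Recognizing normal sections through the subrack lattice}\label{sec3}

\subsection{Auxiliary results}

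We use two consequences of the Classification. An automorphism of a non-abelian simple group that fixes every conjugacy class is inner \cite[Theorem C]{FS}. The only pairs of non-isomorphic simple groups of equal order are $\{A_8,\mathrm{PSL}_3(4)\}$ and $\{\mathrm{PSp}_{2m}(q),\Omega_{2m+1}(q)\}$ with $m\ge3$ and $q$ odd \cite{KLST}. We also use that the hypercenter of a group is the intersection of its self-normalizing subgroups. Indeed, it lies in each of them, and it is the intersection of the Sylow normalizers.

\begin{Lemma}\label{pnil}
Let $Y\unlhd X$ be visible subgroups of $G$. Then $X/Y$ is $p$-nilpotent if and only if $\psi(X)/\psi(Y)$ is. Hence the same holds for nilpotence.
\end{Lemma}

\begin{proof}
It suffices to show that $X/Y$ fails to be $p$-nilpotent exactly when there are subgroups $Y\le B<L\le X$ such that $L$ is visible, $N_L(B)=B$ and $|L:B|$ is a power of $p$.

If $X/Y$ is $p$-nilpotent, then a subgroup of $p$-power index in $L/Y$ contains the normal $p$-complement and is subnormal. So no such $B$ exists. Otherwise let $S/Y$ be a minimal non-$p$-nilpotent subgroup of $X/Y$. It is solvable by It\^o's theorem \cite[IV.5.4]{Hu}. Put $L=\hl S$. Then $L/Y$ is solvable by Lemma \ref{hull}(2), and we take for $B/Y$ the normalizer of a Hall $p'$-subgroup of $L/Y$.
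\end{proof}

Call $Y<X$ a {\it covering pair} if $X$ and $Y$ are visible normal subgroups of $G$ with no such subgroup strictly between them. The map $\psi$ preserves covering pairs.

\begin{Lemma}\label{cover}
Let $Y<X$ be a covering pair.
\begin{enumerate}
\item $X/Y$ is abelian or is a non-abelian chief factor of $G$.
\item If $G$ is solvable, then $X/Y$ lies in the hypercenter of $G/Y$ or is a non-central chief factor of $G$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $A/Y$ be any minimal normal subgroup of $G/Y$ inside $X/Y$. Then $\hl A=X$, so $X'=A'$ and $[X,G]\le A$. If $A/Y$ is abelian, so is $X/Y$. If $A/Y$ is not abelian, then $A=X'Y$. So $A/Y$ is the only minimal normal subgroup inside $X/Y$, and $X/Y$ acts faithfully on it. This action fixes every conjugacy class by Lemma \ref{hull}(1). By \cite{FS} we get $X=A$, which proves (1).

In (2), if $A/Y$ is central in $G/Y$, then $X/Y\le Z_2(G/Y)$. Otherwise $A=[X,G]Y$. Then $A/Y$ is again unique, and $X/Y$ is an abelian $p$-group for some $p$. By Lemma \ref{hull}(1), $C=C_G(A/Y)$ centralizes $X/Y$. A minimal normal subgroup $D/C$ of $G/C$ is a $p'$-group, so $X/Y=[X/Y,D]\times C_{X/Y}(D)$. The second factor is normal and does not contain $A/Y$, so it is trivial. Thus $X=[X,D]Y=A$.
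\end{proof}

\begin{Lemma}\label{simple}
If $D\unlhd G$ and $G/D$ is non-abelian simple, then $\psi(D)\unlhd H$ and $H/\psi(D)\cong G/D$.
\end{Lemma}

\begin{proof}
By Lemma \ref{hull}(3), $D<G$ is a covering pair. By Lemmas \ref{pnil} and \ref{cover}, $H/\psi(D)$ is non-abelian simple. It has the same order as $G/D$, and $\psi$ matches the self-normalizing subgroups of the two quotients, preserving indices. Now $A_8$ has a self-normalizing subgroup of index $8$, and $\mathrm{PSL}_3(4)$ has none. By symmetry it remains to exclude $G/D=\mathrm{PSp}_{2m}(q)$ and $H/\psi(D)=\Omega_{2m+1}(q)$, where $m\ge3$ and $q$ is a power of an odd prime $p$.

Let $P/D$ be the stabilizer of a projective point. Its index is $(q^{2m}-1)/(q-1)$, which is prime to $p$. By Tits' lemma \cite[\S2.6]{GLS}, $\psi(P)/\psi(D)$ lies in a proper parabolic subgroup. Comparing indices shows that it is the stabilizer of a singular point. The unipotent radical of that stabilizer is a minimal normal subgroup of order $q^{2m-1}$, so $\psi(P)/\psi(D)$ has no normal subgroup of order $q$.

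On the other hand, $P_0/D=Z(O_p(P/D))$ has order $q$, and $Z(P/P_0)=1$. So $P_0$ is visible in $P$, and $\psi(P_0)$ is a normal subgroup of $\psi(P)$. This is a contradiction.
\end{proof}

\begin{Lemma}\label{radical}
Let $Y$ be a visible normal subgroup of $G$, and let $X/Y$ be one of $F(G/Y)$, $O_{p',p}(G/Y)$ and $F^*(G/Y)$. Then $X$ is visible, and $\psi(X)/\psi(Y)$ is the corresponding subgroup of $H/\psi(Y)$.
\end{Lemma}

\begin{proof}
By Lemma \ref{hull}(2), $\hl X/Y$ and $X/Y$ have the same nilpotent residual $E$. In the first two cases this shows that $\hl X/Y$ is nilpotent or $p$-nilpotent, respectively. So $\hl X=X$, and the assertion follows from Lemma \ref{pnil}, applied to $\psi$ and $\psi^{-1}$.

In the third case $E$ is the layer of $G/Y$. By Lemma \ref{hull}(1) and \cite{FS}, $\hl X/Y=EC$, where $C$ is the centralizer of $E$ in $\hl X/Y$. The nilpotent residual of $C$ lies in $E\cap C\le Z(C)$, so $C$ is nilpotent. Thus $\hl X/Y$ is quasinilpotent and $\hl X=X$. A group is quasinilpotent if and only if its hypercenter is the intersection of the normal subgroups with non-abelian simple quotient. By Lemma \ref{simple}, applied to $X$, this property passes from $X/Y$ to $\psi(X)/\psi(Y)$. The same argument for $\psi^{-1}$ finishes the proof.
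\end{proof}

\subsection{Proof of Theorem \ref{layers}}

\begin{proof}[Proof of Theorem \ref{layers}(1)]
Choose a chain of covering pairs from $Z(G)$ to $G$. Its image is such a chain in $H$, with factors of the same orders. By Lemmas \ref{pnil} and \ref{cover}, abelian factors correspond to abelian factors and non-abelian chief factors to non-abelian chief factors. For a non-abelian factor $X/Y$, apply Lemma \ref{simple} to $X$ and a maximal normal subgroup of $X$ containing $Y$. It shows that $X/Y$ and $\psi(X)/\psi(Y)$ are powers of the same simple group, so they are isomorphic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{layers}(2)]
The group $H$ is solvable by (1). A factor $X/Y$ of the chain lies in the hypercenter of $G/Y$ exactly when every self-normalizing subgroup containing $Y$ contains $X$. This condition is preserved by $\psi$. By Lemma \ref{cover}(2), the non-central chief factors of $G$ and $H$ have the same orders. The central chief factors have prime order, and $|G|=|H|$.
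\end{proof}

\begin{proof}[Proof of Theorem \ref{layers}(3)]
Each of $F(G)$, $F^*(G)$ and $O_{p',p}(G)$ is the preimage of the corresponding subgroup of $G/Z(G)$. Apply Lemma \ref{radical} repeatedly, starting with $Y=Z(G)$. This also shows that all terms with $i\ge1$ are visible.
\end{proof}

\section{Reconstructing quotients from the subrack lattice}\label{sec4}

For $g,x\in G$ put
$$\delta_g(x)=\psi^{-1}\bigl(\psi(x)^{\psi(g)}\bigr).$$
The maps $\delta_g$ are subrack bijections of $G$ onto itself. They describe the conjugation action of $H$, transported to $G$. Lemma \ref{orbits} gives the following facts.
\begin{itemize}
\item[(A)] $\delta_g$ fixes a subrack if and only if $g$ normalizes it. In particular, $\delta_g$ fixes every normal subgroup of $G$.
\item[(B)] If $g$ and $h$ commute, then so do $\delta_g$ and $\delta_h$.
\item[(C)] Let $X\unlhd G$. Let $\lambda$ assign to each $y\in X$ a subgroup normalized by $X$, or a set or tuple of such objects. If $\lambda$ commutes with conjugation and with all $\delta_h$, then $\la g\ra$ and $\la\delta_g\ra$ have the same orbits on $\lambda(X)$.
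\end{itemize}
For (C), note that $y^{X\la g\ra}$ is also the orbit of $y$ under the group generated by $\delta_g$ and the $\delta_x$ with $x\in X$. Both $X$ and these $\delta_x$ fix all values of $\lambda$.

We will construct a set $\Lambda$ of subgroups on which $\delta_g$ acts as a power of $g$ whenever $g$ has prime power order.

\subsection{Cyclic groups with the same orbits}

\begin{Lemma}\label{perm}
Let $\sigma,\tau$ be permutations of a finite set, with $\sigma$ of prime power order. If $\la\sigma\ra$ and $\la\tau\ra$ have the same orbits on subsets of size at most two, then $\tau\in\la\sigma\ra$.
\end{Lemma}

\begin{proof}
Let $\Gamma$ be a longest cycle of $\sigma$. Its length is the order of $\sigma$. The permutation $\tau$ is transitive on $\Gamma$ and preserves the polygon with edges $\{\gamma,\sigma\gamma\}$. So $\tau=\sigma^i$ on $\Gamma$ for some $i$. For $\gamma\in\Gamma$ and $z\notin\Gamma$ we have $\tau\{\gamma,z\}=\sigma^j\{\gamma,z\}$ for some $j$. This forces $\sigma^j=\sigma^i$ and $\tau z=\sigma^iz$.
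\end{proof}

We write $\PP(M)$ for the set of points of the projective space of $M$.

\begin{Lemma}\label{linear}
Let $r,s$ be primes, and let $M$ be an $\FF_r$-space with $\dim M\ge3$ or $r\le3$. Let $k,\delta\in\GL(M)$, where $k\neq1$ has $s$-power order, and let $k_0\in\la k\ra$ have order $s$. Assume that $\la k\ra$ and $\la\delta\ra$ have the same orbits on $\PP(M)$, and that $\delta$ commutes with $k^s$ modulo scalars. Put $A=\FF_r^*\la k\ra$. Then $\delta\in A$, unless all of the following hold:
\begin{itemize}
\item $s\ne r$, and the order of $r$ modulo $s$ is odd and greater than $1$,
\item $U=[M,k_0]$ is irreducible under $k$,
\item $\delta|_U\notin A|_U$.
\end{itemize}
\end{Lemma}

\begin{proof}
We have $\delta x\in Ax$ for all $x$, so $\delta$ preserves every $k$-invariant subspace.

\case{$s=r$.} After scaling, $\delta$ is unipotent. As $k$ and $\delta$ preserve a common full flag, they have the same orbits on vectors. We show by induction on $\dim M$ that this implies $\delta\in\la k\ra$.

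Let $m\ne0$ be fixed by $k$. By induction, some $d=k^{-i}\delta$ has the form $x\mapsto x+f(x)m$ with $f$ linear. Let $\la k_2\ra$ be the kernel of $\la k\ra$ on $M/\la m\ra$, and write $k_2x=x+f_0(x)m$. If $\ker f_0\subseteq\ker f$, then $d\in\la k_2\ra$ and we are done. This inclusion holds if $\la k_2\ra=\la k\ra$, since $dx\in\la k\ra x$.

Otherwise we may take $k_2=k_1^r$ with $k_1\in\la k\ra\setminus\la k_2\ra$. Then $B=\{x:k_1x-x\in\la m\ra\}$ is a proper subspace, and $dx\in\la k_2\ra x$ for $x\notin B$. So $\ker f_0\subseteq B\cup\ker f$, and we may assume $\ker f_0\subseteq B$. Now $k_1-1$ has rank at most $2$, while $(k_1-1)^r=k_2-1\ne0$. Hence $r=2$, and $k_1$ has one Jordan block of size $3$ and all others of size $1$. Such a matrix is not the square of a unipotent matrix, so $\la k_1\ra=\la k\ra$. On the blocks of size $1$ the map $\delta$ is trivial. On the block of size $3$, both $k$ and $\delta$ are elements of order $4$ in the unitriangular group $D_8$. So $\delta\in\la k\ra$.

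\smallskip
Now let $s\ne r$, and decompose $M$ into irreducible $\la k\ra$-modules. Identify each summand $U$ with the field $E=\FF_r[k|_U]$. It suffices to show that $\delta$ acts on each $U$ as multiplication by an element of $E$. Indeed, choose $x$ with non-zero component in every summand. Then $\delta x=ax$ for some $a\in A$, and it follows that $\delta=a$. So we fix $U$ with $n=\dim U>1$.

\case{$s=2$.} Let $E_0=\FF_r[k^2|_U]$. Then $\delta$ is semilinear over $E_0$. If $E_0=\FF_r$, then $k$ and $\delta$ induce the same involution of $\PP(U)$, so they differ by a scalar. If $E_0=E$, then $n=2$, because $k$ is a $2$-element. A map $x\mapsto\alpha x^r$ has order $2$ on $\PP(U)$, whereas $k$ has larger order. So $\delta$ is $E$-linear.

Otherwise $U$ has dimension $2$ over $E_0$, and $q=|E_0|\ge9$. Each of the $q+1$ points of this projective line is fixed by $\delta$ or by $k^{-1}\delta$. A non-trivial semilinear transformation fixes at most $\sqrt q+1$ points, and $2(\sqrt q+1)<q+1$. So one of the two maps is multiplication by an element of $E_0$.

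\case{$s$ is odd and divides $r-1$.} Here $r\ge7$, $n\ge3$ and $k^n|_U\in\FF_r$. So $A|_U$ has at most $(r-1)n\le r^{\lceil n/2\rceil}$ elements. If $\delta|_U\notin A|_U$, then the proper subspaces $\ker(\delta|_U-a)$, $a\in A|_U$, cover $U$ and meet pairwise in $0$. Let $U_1$ be a largest one, of dimension $t$. The vectors of a non-trivial coset of $U_1$ lie in distinct subspaces, so there are more than $r^t$ subspaces. Counting vectors shows that there are more than $r^{n-t}$. This is a contradiction.

\case{$s$ is odd and does not divide $r-1$.} On each summand, $A$ induces the direct product of $\FF_r^*$ and the image of $\la k\ra$, and this group acts freely on the non-zero vectors. Suppose that $\la k\ra$ is faithful on a summand $U_0\ne U$, and fix $0\ne x_0\in U_0$. In the equation $\delta(x+x_0)=a(x+x_0)$ with $x\in U$, the element $a\in A$ is determined by $x_0$. So $\delta|_U\in A|_U$.

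We may therefore assume that $U=[M,k_0]$, and that $r$ has even order modulo $s$. Then $n=2m$, and $k^{q+1}=1$ on $U$, where $q=r^m$. Let $\nu(x)=x^{q+1}$ be the norm from $E$ to $\FF_q$. If $\delta x=\mu k^jx$ with $\mu\in\FF_r^*$, then $\nu(\delta x)=\mu^2\nu(x)$.

We claim that $\nu\circ\delta=c\nu$ for a constant $c\in\FF_r^*$. This is clear if $r\le3$. If $M\ne U$, add to $x$ a fixed non-zero vector of another summand. That vector determines $\mu$, and the claim follows. Otherwise $m\ge2$ and $r\ge5$. For independent $\FF_r$-linear forms $\ell_1,\ell_2$ on $\FF_q$, put $Q_i=\ell_i\circ\nu$ and $Q_i'=Q_i\circ\delta$. The quartic form $Q_1Q_2'-Q_2Q_1'$ vanishes on $\FF_r^{2m}$, so it is the zero polynomial. The form $Q_1$ is non-degenerate in at least four variables, hence irreducible, and it does not divide $Q_2$. So $Q_1'=cQ_1$ and $Q_2'=cQ_2$ for some $c$. Varying $\ell_2$ proves the claim.

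Thus $\delta$ multiplies the non-degenerate $\FF_q$-bilinear form $xy^q+x^qy$ by $c$. It is therefore $\FF_q$-linear, and it is a similitude of $\nu$. So it has the form $x\mapsto\alpha x$ or $x\mapsto\alpha x^q$. In the second case $\delta^2=c$ on $U$. This is impossible, since $k$ has orbits of odd length greater than $1$ on $\PP(U)$.
\end{proof}

\subsection{The second Fitting layer}

Put $F=F(G)$ and $K=G/F$, and fix a prime $r$. By theorems of Thompson \cite[5.3.11, 5.3.13]{Go}, $O_r(K)$ has a characteristic subgroup $N=N_r$ with the following properties:
\begin{itemize}
\item $\Phi(N)\le Z(N)$, and $N$ has exponent dividing $r$ if $r$ is odd,
\item every non-trivial $r'$-automorphism of $O_r(K)$ acts non-trivially on $N$.
\end{itemize}
Let $\tN$ and $Y$ be the preimages in $G$ of $N$ and $\Phi(N)$, and put $M=M_r=\tN/Y$. We identify the points of $\PP(M)$ with the subgroups $\la n\ra Y$, where $n\in\tN\setminus Y$.

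Let $J=O_{r'}(F)$ and $W=J/\Phi(J)$. The centralizer of $W$ in $\tN$ is nilpotent and normal, so it equals $F$. Thus $W$ is a faithful, completely reducible $N$-module, possibly of mixed characteristic. Call $w\in W$ {\it regular} for $B\le N$ if $C_B(w)=1$. An abelian subgroup $B$ has a regular vector: add up one non-zero vector from each summand in a decomposition of $W$ into irreducible $B$-modules.

\begin{Lemma}\label{points}
Let $h\in G$ and $\delta=\delta_h$.
\begin{enumerate}
\item If $L/F\le K$ is abelian and its Sylow $r$-subgroup lies in $N$, then $\hl L\cap\tN=L\cap\tN$.
\item We have $\delta(\la n\ra Y)=\la\delta(n)\ra Y$ for all $n\in\tN$. So $\delta$ permutes $\PP(M)$.
\item If $\dim M\ge3$ or $r\le3$, this permutation is induced by an element of $\GL(M)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) The group $\hl L/F$ is abelian by Lemma \ref{hull}(2). Let $w$ be regular for $B=(\hl L\cap\tN)/F$, and let $z\in\hl L\cap\tN$. Lemma \ref{hull}(1), applied to a preimage of $w$, gives $w^z=w^l$ with $l\in L$. The $r$-part of $zl^{-1}F$ lies in $B$ and fixes $w$, so it is trivial. Hence $z\in L$.

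(2) As $\Phi(N)$ is central, (1) shows that $\la n\ra Y$ is the intersection of $\tN$ with the hull of $\{n\}\cup Y$. The map $\delta$ preserves hulls and fixes $\tN$ and $Y$.

(3) Let $r=2$. The group $M$ acts on the set of conjugacy classes of $Y$. The action is faithful, because each $\la n\ra Y/F$ has a regular vector. A non-trivial element $nY$ acts as an involution, so it is determined by its orbits. These correspond to the classes of $\la n\ra Y$ inside $Y$. By (2) and Lemma \ref{orbits}(1), $\delta$ permutes the classes of $Y$ and conjugates the permutation $nY$ to the permutation $\delta(n)Y$. So $\delta$ induces an automorphism of $M$.

Let $r$ be odd. We first show that $N$ has a regular vector. It is enough to find a regular vector for $N/C_N(V)$ in each irreducible submodule $V$. This quotient is cyclic, or extraspecial of exponent $r$ and order $rt^2$. In the second case $|V|=q^t$ with $q\equiv1\pmod r$. There are fewer than $3t^2/2$ non-central subgroups of order $r$, each fixing $q^{t/r}$ vectors, and $3t^2/2\le4^{2t/3}\le q^{t-t/r}$. So a regular vector exists.

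By Lemma \ref{hull}(1) we now have $\hl L\cap\tN=L$ whenever $Y\le L\le\tN$. So $\delta$ permutes the subspaces of $M$. If $\dim M\ge3$, the fundamental theorem of projective geometry applies. If $r=3$ and $\dim M=2$, use that $\mathrm{PGL}_2(3)$ is the full symmetric group on $\PP(M)$.
\end{proof}

Let $\Kc$ be the set of kernels in $\tN$ of the non-trivial irreducible submodules of $W$. The $r'$-part of an element $y\in\tN$ lies in $J$, so it has an image $w\in W$. Let $\supp(y)\subseteq\Kc$ be the set of kernels of the non-trivial irreducible constituents of the $N$-module generated by $w$.

\begin{Lemma}\label{support}
Every $\delta_h$ permutes $\Kc$ and commutes with $\supp$. If $g$ has prime power order, then $\delta_g$ acts on $\Kc$ as a power of $g$.
\end{Lemma}

\begin{proof}
Let $\Dc$ be the set of normal subgroups $D$ of $\tN$ that are maximal subject to $\tN/D$ not being nilpotent. For $D\in\Dc$, the group $\tN/D$ is primitive. Its Fitting subgroup $B_D/D=JD/D$ is a non-trivial irreducible quotient of $W$ with kernel $B_D$, and the Sylow $r$-subgroups are self-normalizing complements to it. Conversely, every non-trivial irreducible quotient of $W$ arises in this way. Hence $\Kc=\{B_D:D\in\Dc\}$, and
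$$\supp(y)=\{B_D: D\in\Dc,\ yD\text{ lies in no Sylow $r$-subgroup of }\tN/D\}.$$

The members of $\Dc$ are visible in $\tN$ by Lemma \ref{hull}(3). Apply Lemmas \ref{pnil} and \ref{radical} to the restriction of $\delta=\delta_h$ to $\tN$. They show that $\delta$ permutes $\Dc$ and that $\delta(B_D)=B_{\delta(D)}$. The preimages of the Sylow $r$-subgroups of $\tN/D$ are the self-normalizing subgroups of index $|B_D:D|$ that contain $D$. So $\delta$ respects these as well, and the first assertion follows.

Every subset of $\Kc$ is a support. The second assertion now follows from (C) and Lemma \ref{perm}.
\end{proof}

We define a subset $\Lambda_r$ of $\PP(M)$. In general we put $\Lambda_r=\PP(M)$. There are two exceptions, both with $\dim M=2$ and $r\ge5$.
\begin{itemize}
\item If $r$ divides $|G/C_G(M)|$, we put $\Lambda_r=\emptyset$.
\item If $r$ does not divide $|G/C_G(M)|$ and $N$ is abelian, we put $\Lambda_r=\Kc$. This is a set of at least two points.
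\end{itemize}

\begin{Proposition}\label{exact}
If $g\in G$ has order a power of a prime $s$, then $g$ and $\delta_g$ generate the same group of permutations of $\Lambda_r$.
\end{Proposition}

\begin{proof}
Put $\delta=\delta_g$. By (C) and Lemma \ref{points}(2), $\la g\ra$ and $\la\delta\ra$ have the same orbits on $\PP(M)$. So it suffices to show that $\delta$ acts on $\Lambda_r$ as a power of $g$. By Lemma \ref{support} we may assume $\Lambda_r=\PP(M)$. We may also assume that $g$ acts non-trivially on $\PP(M)$. Let $k\in\GL(M)$ be induced by $g$, and let $g_0$ be a power of $g$ that induces an element of order $s$ on $M$. Every subgroup of $\la g\ra$ that does not contain $g_0$ acts trivially on $M$.

\case{$\dim M\ge3$ or $r\le3$.} By Lemma \ref{points}(3), we may regard $\delta$ as an element of $\GL(M)$. By induction on the order of $g$, the elements $g^s$ and $\delta_{g^s}$ generate the same group on $\PP(M)$. By (B), $\delta$ commutes with $k^s$ modulo scalars. So Lemma \ref{linear} applies, and we may assume that we are in its exceptional situation. Then $s$ is odd and does not divide $r(r-1)$, and $U=[M,g_0]$ is irreducible under $k$, with $\dim U\ge3$. We derive a contradiction by showing that $\delta|_U\in A|_U$.

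\smallskip\noindent{\sf Claim:} $g_0$ moves some member of $\Kc$.

\noindent$\triangleleft$ Suppose that $g_0$ normalizes $B\in\Kc$, and put $\bar N=\tN/B$. The center of $\bar N$ is cyclic, so $g_0$ centralizes it. Thus $g_0$ preserves the non-degenerate commutator form on $\bar M=\bar N/Z(\bar N)$, and $[\bar M,g_0]$ is a self-dual $\la g_0\ra$-module. It is also a quotient of $U$. The irreducible $\la g_0\ra$-constituents of $U$ are isomorphic to one another. They are not self-dual, because $-1$ is not a power of $r$ modulo $s$. So $[\bar M,g_0]=0$, and $g_0$ centralizes $\bar N$. The members of $\Kc$ intersect in $F$ and $g_0$ does not centralize $N$, so this cannot happen for all $B$. $\triangleright$

\smallskip
Let $\Sigma$ be the set of points $\la n\ra Y\in\PP(U)$ such that $n$ fixes a non-zero vector of an irreducible submodule $V\le W$ whose kernel is moved by $g_0$. This set is $k$-invariant. To see that it is non-empty, take such a $V$, and let $\widetilde U$ be the preimage of $U$ in $N$. If $\Sigma=\emptyset$, then $\widetilde U/C_{\Phi(N)}(V)$ acts freely on $V\setminus0$. It is then cyclic or generalized quaternion, which contradicts $\dim U\ge3$.

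By Lemma \ref{support}, $\delta$ acts on $\Kc$ as some $g^i$. Let $P=\la n\ra Y\in\Sigma$, with $n$ an $r$-element, and let $B$ be the kernel of a corresponding $V$. By coprime action, a non-zero fixed vector of $n$ in $V$ lifts to some $u\in C_J(n)$. The map $y\mapsto(\supp(y),\la y\ra Y)$ sends $un$ to $(\{B\},P)$. By (C) there is some $j$ with $\delta(B)=B^{g^j}$ and $\delta(P)=P^{g^j}$. Then $g^{j-i}$ normalizes $B$, so it acts trivially on $M$. Hence $d=k^{-i}\delta$ fixes every point of $\Sigma$.

The points of $\Sigma$ span $U$. So the algebra of endomorphisms of $U$ that leave each of them invariant is diagonalizable. Its common eigenspaces $U_1,\dots,U_t$ are permuted by $k$, and $d$ acts on $U_j$ as a scalar $\mu_j$. For $j\ne1$, take non-zero $x_1\in U_1$ and $x_j\in U_j$. Then $d(x_1+x_j)=a(x_1+x_j)$ for some $a\in A$. So $a$ preserves $\{U_1,U_j\}$, and it fixes both spaces because $s$ is odd. In the field $\FF_r[k|_U]$ we obtain $\mu_1=a=\mu_j$. Thus $d|_U$ is a scalar, and $\delta|_U\in A|_U$.

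\case{$\dim M=2$ and $r\ge5$.} Now $s\ne r$, and $N$ is extraspecial of order $r^3$.

\smallskip\noindent{\sf Claim:} There is a regular vector $w$ for $N$ such that $g_0$ fixes no element of $w^N$.

\noindent$\triangleleft$ Let $W_0$ be a non-trivial Sylow subgroup of $[W,Z(N)]$. It is $G$-invariant, and it is a sum of faithful irreducible $N$-modules. So $|W_0|=x^r$ for a prime power $x\equiv1\pmod r$, and each non-central element of $N$ fixes $x$ vectors. At most $(r^2+r)x$ vectors of $W_0$ are not regular.

Put $C=C_{W_0}(g_0)$. For $n\in N$, the commutator $[g_0,n]$ fixes $C\cap C^n$ pointwise. We can choose $n$ with $[g_0,n]$ non-central, so $|C|^2\le x^{r+1}$. If $g_0$ centralizes $Z(N)$, there are at most $r^2$ subspaces $C^n$. If it does not, there are at most $r^3$, and choosing $n\in Z(N)$ gives $|C|^2\le x^r$. In both cases their union has at most $r^{5/2}x^{(r+1)/2}$ elements. Finally,
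$$(r^2+r)x+r^{5/2}x^{(r+1)/2}<x^r,$$
because $x>r$, and $x\ge11$ when $r=5$. $\triangleright$

\smallskip
Let $\la g_1\ra$ be the stabilizer in $\la g\ra$ of the set $w^N$. It fixes a point of this set, since $s\ne r$. So it does not contain $g_0$. Hence it centralizes $M$, and therefore $N$, and so it fixes $w^N$ pointwise.

Let $u\in J$ be a preimage of $w$. By (A), $\delta(u)\in u^{Fg^i}$ for some $i$. Let $P\in\PP(M)$. By Lemma \ref{orbits}(1) and (A),
$$\delta(u)^{\delta(P)}=\delta(u^P)\subseteq u^{P\la g\ra}.$$
So for each $b\in\delta(P)$ there are $a\in P$ and $j$ with $w^{g^ib}=w^{ag^j}$. Then $g^{j-i}\in\la g_1\ra$, so $w^{g^ib}=w^{ag^i}$. As $w$ is regular, $b\in P^{g^i}$. Thus $\delta(P)=P^{g^i}$ for every $P$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Let $X$ be the preimage of $F^*(K)$ in $G$. Then $X/F_2(G)$ is a direct product of non-abelian simple groups $T_1,\dots,T_t$, possibly with $t=0$. Let $\Lambda_0$ be the set of preimages of the $T_j$. For $y\in X$, let $\lambda_0(y)\subseteq\Lambda_0$ be the set of factors in which $y$ has a non-trivial component.

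The normal subgroups of $X$ containing $F_2(G)$ are visible in $X$ by Lemma \ref{hull}(3), so every $\delta_h$ permutes them. Hence $\delta_h$ permutes $\Lambda_0$ and commutes with $\lambda_0$. By (C) and Lemma \ref{perm}, Proposition \ref{exact} holds for $\Lambda_0$ as well. Let $\Lambda$ be the disjoint union of $\Lambda_0$ and the sets $\Lambda_r$.

\begin{Lemma}\label{glue}
If $g\in G$ has prime power order, then $g$ and $\delta_g$ generate the same group of permutations of $\Lambda$.
\end{Lemma}

\begin{proof}
Put $\delta=\delta_g$. For each index $a$ with $\Lambda_a\ne\emptyset$, we know that $\delta$ acts on $\Lambda_a$ as some $g^{i_a}$. Let $o_a$ be the order of $g$ on $\Lambda_a$, and choose $P_a\in\Lambda_a$ with a $\la g\ra$-orbit of length $o_a$. The $o_a$ are powers of one prime. So it suffices to find, for any two indices $a\ne b$, an integer $j$ with $j\equiv i_a\pmod{o_a}$ and $j\equiv i_b\pmod{o_b}$. Then the exponent belonging to a largest $o_a$ works on all of $\Lambda$, and the equality of orbits gives the equality of groups.

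Let $X_0$ be the preimage of the product of all $N_r$ and the layer $E(K)$. It is normal in $G$ and acts trivially on $\Lambda$. If $a$ is a prime, choose $n_a\in N_a$ representing $P_a$. If $a=0$, choose a non-central $b'$-element $n_0$ in the component of $K$ that belongs to $P_0$. Choose $n_b$ likewise, and let $y\in X_0$ be a preimage of $n_an_b$. By (A), $\delta(y)=y^{xg^j}$ for some $x\in X_0$ and some $j$.

If $a$ is a prime, then $P_a$ is the unique point containing $\la y\ra F\cap\tN_a$. Lemma \ref{points}(1) applies to both $\la y\ra F$ and $\la\delta(y)\ra F$. It shows that $\delta$ maps $\la y\ra F\cap\tN_a$ onto $\la\delta(y)\ra F\cap\tN_a$. Hence $\delta(P_a)=P_a^{g^j}$. If $a=0$, the same equation follows from $\lambda_0(y)=\{P_0\}$. So $j\equiv i_a\pmod{o_a}$, and in the same way $j\equiv i_b\pmod{o_b}$.
\end{proof}

\begin{Lemma}\label{kernel}
The kernel $C$ of the action of $G$ on $\Lambda$ lies in $F_5^*(G)$. If $G$ is solvable, then $C\le F_3(G)$.
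\end{Lemma}

\begin{proof}
Let $C_0$ consist of the elements of $C$ that centralize every $G$-composition factor of every $M_r$ and induce inner automorphisms on every $T_j$. Then $C_0/F=D\,E(K)$, where $D\unlhd K$ is the centralizer of $E(K)$ in $C_0/F$. For each $r$, the group $D$ induces an $r$-group on $M_r$, hence on $N_r$, hence on $O_r(K)$. So $D\cap F(K)$ is hypercentral in $D$. Also $D/(D\cap F(K))$ is nilpotent, because $C_K(F^*(K))\le F(K)$. Thus $D$ is nilpotent, and $C_0\le X\le F_2^*(G)$.

The group $C/C_0$ is a subdirect product of the images of $C$ in the groups $\Out(T_j)$ and of the groups that $C$ induces on the composition factors of the $M_r$. Each $\Out(T_j)$ is solvable of derived length at most $3$; see \cite[\S2.5]{GLS} for the groups of Lie type. If $\Lambda_r\ne\emptyset$, then $C$ acts on $M_r$ by diagonal matrices. If $\Lambda_r=\emptyset$ and $M_r\ne0$, then by Dickson's theorem \cite[II.8.27]{Hu} the image of $G$ in $\GL_2(r)$ is reducible or contains $\SL_2(r)$. In the first case the composition factors have dimension $1$. In the second case the image of $C$ is central or contains $\SL_2(r)$.

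So all these groups have generalized Fitting height at most $3$. The groups with this property form a formation, and therefore $C\le F_5^*(G)$. If $G$ is solvable, then $X=F_2(G)$ and all these groups are abelian. Hence $C\le F_3(G)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $H$ act on $\Lambda$ through the maps $\delta_g$. By (A), the kernel of this action is $\psi(C)$. Write $B^\Lambda$ for the permutation group induced by a group $B$.

Let $B\ge C$ be a visible subgroup of $G$. It is generated by elements of prime power order, so $B^\Lambda\le\psi(B)^\Lambda$ by Lemma \ref{glue}. Both groups have order $|B:C|$, so they are equal. In particular $G^\Lambda=H^\Lambda$. If $B$ is normal, it follows that
$$G/B\cong G^\Lambda/B^\Lambda=H^\Lambda/\psi(B)^\Lambda\cong H/\psi(B).$$
By Lemma \ref{kernel} and Theorem \ref{layers}(3), we may take $B=F_5^*(G)$, and we may take $B=F_3(G)$ if $G$ is solvable.
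\end{proof}

\subsection{Final comments on the proof of Theorem \ref{main}}

Part (2) does not depend on the Classification, since it uses only Lemma \ref{pnil} and the nilpotent case of Lemma \ref{radical} from Section \ref{sec3}. Part (1) needs \cite{FS}, \cite{KLST} and the structure of outer automorphism groups of simple groups.

The proof identifies $G/C$, which may be much larger than the quotient in the statement. For example, if $F(G)=1$, then $G/C$ is the permutation group that $G$ induces on the simple factors of its socle.

\section{Questions and Problems}\label{sec5}

For solvable groups, Proposition \ref{example} and Theorem \ref{main} leave one case undecided. Our argument loses a layer because the points of $\PP(M_r)$ do not record scalars.

\begin{Question}
If $G$ is solvable and $\srl(G)\cong\srl(H)$, is $G/F_2(G)\cong H/F_2(H)$?
\end{Question}

If $F(G)=1$, we have recovered the socle of $G$ and the permutation action on its simple factors. We have not recovered the outer automorphisms induced on these factors.

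\begin{Question}
Does $\srl(G)$ determine the quotient of $G$ by its solvable radical?
\end{Question}

\begin{thebibliography}{KLST}

\bibitem[FS]{FS} W. Feit and G. M. Seitz, \emph{On finite rational groups and related topics}, Illinois J. Math. 33 (1989), 103--131.

\bibitem[Go]{Go} D. Gorenstein, \emph{Finite Groups}, 2nd ed., Chelsea, 1980.

\bibitem[GLS]{GLS} D. Gorenstein, R. Lyons and R. Solomon, \emph{The Classification of the Finite Simple Groups, Number 3}, Amer. Math. Soc., 1998.

\bibitem[HSW]{HSW} I. Heckenberger, J. Shareshian and V. Welker, \emph{On the lattice of subracks of the rack of a finite group}, Trans. Amer. Math. Soc. 372 (2019), 1407--1427; arXiv:1512.01459.

\bibitem[Hu]{Hu} B. Huppert, \emph{Endliche Gruppen I}, Springer, 1967.

\bibitem[HB]{HB} B. Huppert and N. Blackburn, \emph{Finite Groups III}, Springer, 1982.

\bibitem[K1]{K1} S. Kayacan, \emph{Recovering information about a finite group from its subrack lattice}, arXiv:2011.01289.

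\bibitem[K2]{K2} S. Kayacan, \emph{Subrack lattices of finite solvable and metacyclic groups}, arXiv:2503.06714.

\bibitem[KLST]{KLST} W. Kimmerle, R. Lyons, R. Sandling and D. N. Teague, \emph{Composition factors from the group ring and Artin's theorem on orders of simple groups}, Proc. London Math. Soc. (3) 60 (1990), 89--122.

\bibitem[SF]{SF} A. Saki and U. Faghihi, \emph{Torsion in the homology of subrack lattices}, arXiv:2611.35422.

\bibitem[SK]{SK} A. Saki and D. Kiani, \emph{The lattice of subracks is atomic}, arXiv:1802.07771.

\bibitem[Wi]{Wi} H. Wielandt, \emph{Permutation Groups through Invariant Relations and Invariant Functions}, lecture notes, Ohio State University, 1969.

\end{thebibliography}

\end{document}
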